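\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Lev}{\mathcal L}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{\Large\bf CONVEX REALIZATIONS OF PSEUDOCONVEX DOMAINS
NEAR POINTS OF FINITE TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that a pseudoconvex domain of finite type in $\C^2$ need not be
locally biholomorphic to a convex domain, even if no boundary regularity
is required of the map. We also determine which rigid polynomial domains
in $\C^2$ are biholomorphic to convex domains.
\end{abstract}

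\section{Introduction}

Let $D$ be a domain in $\C^{n+1}$, $n\geq 1$, and $p\in\partial D$. The
domain is said to be {\it convexifiable} at $p$ if some biholomorphic map
of a neighbourhood $U$ of $p$ takes $D\cap U$ onto a convex set. We call
$D$ {\it internally convexifiable} at $p$ if there is a bounded domain
$G$ which is biholomorphic to a convex domain and satisfies
$$
D\cap V\subset G\subset D
$$
for some neighbourhood $V$ of $p$. Here the map is defined on one side of
the boundary only, and the convex domain may be unbounded and non-smooth.
Suppose for instance that $U$ is a bounded neighbourhood of $p$, that
$\varphi:D\cap U\to\C^{n+1}$ is an injective holomorphic map with a limit
at $p$, and that $\varphi(D\cap U)\cap B$ is convex for a ball $B$
centred at this limit. Then we may take $G=\varphi^{-1}(B)$.

Strictly pseudoconvex domains are convexifiable at all boundary points.
Kohn and Nirenberg \cite{KN} discovered that the pseudoconvex domain
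\begin{equation}\label{eq:KN}
\Re w+|zw|^2+|z|^8+\tfrac{15}{7}|z|^2\Re z^6<0
\end{equation}
has no holomorphic support function at $0$, so it is not convexifiable
there, and Forn\ae ss \cite{F} gave an example of type $6$ without peak
functions of class $C^1$. Obstructions of this kind disappear for maps
which are merely continuous up to the boundary, because Bedford and
Forn\ae ss \cite{BF} constructed continuous peak functions at all
pseudoconvex points of finite type in $\C^2$. Problem 7.4.2 of the 1995
problem list \cite{BFGK} asks whether pseudoconvex domains of finite type
in $\C^2$ can be made locally convex by biholomorphic maps with
continuous boundary values.

Our purpose is to show that the answer is negative and to identify the
obstruction. Let $D\subset\C^2$ be pseudoconvex, with smooth boundary of
finite type $m$ at $p$. After a polynomial automorphism of $\C^2$ we have
$p=0$ and a defining function
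\begin{equation}\label{eq:normal}
r(z,w)=\Re w+P(z)+O(|z|^{m+1}+|z||w|+|w|^2),
\end{equation}
where $P$ is a homogeneous subharmonic polynomial of degree $m$ which is
not harmonic. We prove that {\it if $D$ is internally convexifiable at
$p$, then $P-\Re(cz^m)$ is convex for some $c\in\C$.} (See
Cor.~\ref{cor:C2}.) This condition fails for (\ref{eq:KN}). It fails for
domains of every even type $m\geq6$, including some which have
holomorphic support functions.

Convexifiability in the classical sense was studied in $\C^2$ by
Kol\'a\v r \cite{K}. In $\C^3$ there is a known obstruction which needs
no boundary regularity: Forn\ae ss and Rong \cite{FR} found smooth
pseudoconvex boundary points near which the squeezing function is not
bounded away from zero, in contrast with bounded convex domains
\cite{KZ}. Our obstruction is of a different nature and applies in all
dimensions.

In Section 2 we give a version of Frankel's compactness theorem \cite{Fr}
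for maps onto convex domains. In Section 3 we study the polynomial
domains
$$
M_P=\{(z,w)\in\C^n\times\C\,;\,\Re w+P(z)<0\}.
$$
The main result there is Th.~\ref{th:model}. For $n=1$ and subharmonic
$P$ it implies that $M_P$ is biholomorphic to a convex domain if and only
if $P$ is the sum of a convex and a harmonic polynomial. (See
Cor.~\ref{cor:global}.) The idea is that a map which makes $M_P$ convex
must also make the sets $\{\Re w+P<-s\}$, $s>0$, convex. These are
translates of $M_P$ whose boundaries lie where the map is holomorphic.

This step is a form of Julia's lemma, and it is akin to the convexity of
horospheres in convex domains (cf.\ Abate \cite{A}). The device of pulling
back convex combinations and passing to a weighted homogeneous limit goes
back to the work of Costara \cite{C} and Edigarian \cite{E} on the
symmetrized bidisc, where the dilations are centred at an interior point.

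In Section 4 we apply Th.~\ref{th:model} to the scaling limits of an
internally convexifiable domain. (See Th.~\ref{th:local}.) We do not know
whether the resulting necessary condition is also sufficient.

\section{Sequences of maps onto convex domains}

We write $x=(z,w)$ for points of $\C^n\times\C$ and set $\nu=(0,1)$. In
this section $P$ is a real polynomial on $\C^n$ whose Levi form is
positive definite at some point, $\rho=\Re w+P(z)$, and
$M=M_P=\{\rho<0\}$. For domains $G_j\subset\C^{n+1}$ we write $G_j\to M$
if, for large $j$, any given compact subset of $M$ is contained in $G_j$
and any given compact subset of $\C^{n+1}\setminus\overline M$ is disjoint
from $G_j$. The {\it normalization at $c$} of an injective holomorphic
map $\varphi$ is the map $\Phi=A\circ\varphi$, with $A$ complex affine,
for which $\Phi(c)=0$ and $\Phi'(c)=I$.

\begin{theorem}[cf.\ \cite{Fr}]\label{th:normal}
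Let $G_j\to M$, let $\varphi_j$ map $G_j$ biholomorphically onto a convex
domain, and let $c\in M$. Then the normalizations of $\varphi_j$ at $c$
have a subsequence which converges locally uniformly on $M$ to an
injective holomorphic map.
\end{theorem}

We shall often use the following consequence of the theorems of Hurwitz
and Rouch\'e.
\begin{description}
\item[(R)] Let $f_j$ be injective holomorphic maps into $\C^{n+1}$ whose
domains eventually contain each compact subset of a domain
$\Omega\subset\C^{n+1}$. Assume that $f_j\to f$ locally uniformly on
$\Omega$ and $\det f'\not\equiv0$. Then $f$ is injective, each compact
subset of $f(\Omega)$ lies in the image of $f_j$ for large $j$, and
$f_j^{-1}\to f^{-1}$ uniformly on it.
\end{description}

\begin{proof}[Proof of Th.~\ref{th:normal}]
It is enough to prove the assertion for one point $a\in M$ in place of
$c$. Indeed, the limit map has invertible derivative at $c$, so the two
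normalizations differ by affine maps with an invertible limit.

We first bound the derivatives of analytic discs, by Sibony's method
\cite{S}. The boundary of $M$ has a strictly pseudoconvex point $b$.
Hence there are a ball $B$ centred at $b$ and a holomorphic polynomial
$q$ with $q(b)=0$ and $\Re q(x)\leq-2|x-b|^2$ on
$\overline M\cap\overline B$. Let $\psi$ be a positive multiple of
$\Re q+|x-b|^2$ with $\psi<-2$ on $\overline M\cap\partial B$. For large
$j$ the compact set $\partial B\cap\{\psi\geq-2\}$ misses $G_j$, so
$$
\psi_j=\begin{cases}\max\{\psi,-1\}&\text{on }G_j\cap B,\\
-1&\text{on }G_j\setminus B\end{cases}
$$
is plurisubharmonic on $G_j$. Fix a point $a$ of the open set
$M\cap B\cap\{\psi>-1\}$ and a smooth function $\chi\geq0$, compactly
supported in this set, with $\chi=1$ near $a$. Since $\psi$ is strictly
plurisubharmonic, there are constants $K,K'>0$ such that
$$
U_j(x)=\chi(x)\log|x-a|+K\psi_j(x)
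$$
is plurisubharmonic and at most $K'$ on $G_j$ for all large $j$. If $f$
maps the unit disc holomorphically into $G_j$ and $f(0)=a$, then the
maximum principle gives $U_j(f(\zeta))\leq K'+\log|\zeta|$. Therefore
\begin{equation}\label{eq:disc}
|f'(0)|<R,\qquad\text{where } R=e^{K+K'}.
\end{equation}

Let $\Phi_j$ be the normalization of $\varphi_j$ at $a$ and put
$C_j=\Phi_j(G_j)$. By (\ref{eq:disc}), the convex set $C_j$ does not
contain the disc $\{\zeta X\,;\,|\zeta|<R\}$ for any unit vector $X$.
Separating a point of this disc from $C_j$, we get a complex linear form
$\ell$ with $\Re\ell<1$ on $C_j$ and $|\ell(X)|\geq1/R$. In this way we
choose successively $X_1,\ell_1,\dots,X_{n+1},\ell_{n+1}$, taking $X_k$
in the kernels of $\ell_1,\dots,\ell_{k-1}$. The matrix $(\ell_i(X_k))$
is triangular and $|\det(X_1,\dots,X_{n+1})|\leq1$. Hence the linear map
$L_j=(\ell_1,\dots,\ell_{n+1})$ satisfies $|\det L_j|\geq R^{-n-1}$.

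The components of $L_j\circ\Phi_j$ vanish at $a$ and have real parts less
than $1$. As $M$ is connected, they are locally uniformly bounded on $M$.
In particular the derivatives $L_j$ at $a$ are bounded, and then so are
the maps $L_j^{-1}$. Thus a subsequence of $(\Phi_j)$ converges locally
uniformly on $M$. The limit has derivative $I$ at $a$, so it is injective
by (R).
\end{proof}

With $\varphi_j$ we associate the holomorphic {\it midpoint map}
\begin{equation}\label{eq:mid}
m_j:G_j\times G_j\to G_j,\qquad
m_j(x,y)=\varphi_j^{-1}\Big(\frac{\varphi_j(x)+\varphi_j(y)}2\Big).
\end{equation}
It does not change when $\varphi_j$ is normalized.

\begin{corollary}\label{cor:mid}
In the situation of Th.~\ref{th:normal}, if $x_j\to c$ and $y_j\to c$,
then $m_j(x_j,y_j)\to c$.
\end{corollary}

\begin{proof}
By Th.~\ref{th:normal} and (R), every subsequence has a further
subsequence along which this holds.
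\end{proof}

\section{Convexity of polynomial domains}

Given $\mu_1,\dots,\mu_n\in(0,1)$, we assign the weight $\mu_i$ to $z_i$
and $\bar z_i$, and the weight $\mu_{n+1}=1$ to $w$. We put
$$
\delta_t(z,w)=(t^{\mu_1}z_1,\dots,t^{\mu_n}z_n,tw),\qquad t>0.
$$
A real polynomial $P$ on $\C^n$ is called {\it admissible} if the weights
can be chosen so that all monomials of $P$ have weight at most $1$, and
the sum $P_0$ of those of weight $1$ has positive definite Levi form at
some point. We then set $\rho_0=\Re w+P_0$ and $M_0=\{\rho_0<0\}$. Since
\begin{equation}\label{eq:top}
t^{-1}\rho\circ\delta_t\to\rho_0,\qquad t\to\infty,
\end{equation}
coefficientwise, the Levi form of $P$ is also positive definite
somewhere. Thus Section 2 applies to both $M$ and $M_0$.

\begin{theorem}\label{th:model}
Let $P$ be admissible and $G_j\to M$, where each $G_j$ is biholomorphic
to a convex domain. Assume that there are negative plurisubharmonic
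functions $v_j$ on $G_j$ with $v_j\to\rho$ locally uniformly on $M$. Then
\begin{description}
\item[{\rm(C)}] there are a polynomial automorphism $Z$ of $\C^n$ and a
holomorphic polynomial $h$ such that $(P-\Re h)\circ Z^{-1}$ is convex.
\end{description}
We can choose $h$ with monomials of weight at most $1$, and for $n=1$ we
can take $Z$ to be the identity.
\end{theorem}

Condition (C) says that the automorphism $(z,w)\mapsto(Z(z),w+h(z))$ maps
$M$ onto a convex domain. We need two lemmas, in which the hypotheses of
the theorem are in force. Let $\varphi_j$ map $G_j$ biholomorphically
onto a convex domain, and define $m_j$ by (\ref{eq:mid}).

\begin{lemma}\label{lem:far}
There are integers $J_k$, $k\geq1$, such that for every choice of
$j_k\geq J_k$ we have $\delta_k^{-1}(G_{j_k})\to M_0$ and
$k^{-1}v_{j_k}\circ\delta_k\to\rho_0$ locally uniformly on $M_0$.
\end{lemma}

\begin{proof}
Put $K_k^\pm=\{x\,;\,|x|\leq k,\ \pm\rho(\delta_kx)\geq1\}$. Choose $J_k$
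so that for $j\geq J_k$ the domain $G_j$ contains $\delta_k(K_k^-)$ and
misses $\delta_k(K_k^+)$, and $|v_j-\rho|<1$ on $\delta_k(K_k^-)$. By
(\ref{eq:top}), a compact subset of $M_0$ lies in $K_k^-$ for large $k$,
and a compact subset of $\C^{n+1}\setminus\overline{M_0}$ lies in
$K_k^+$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:julia}
For all $x,y\in M$ and $s>0$ we have
$$
\limsup_{j\to\infty}v_j\big(m_j(x-s\nu,y-s\nu)\big)\leq-s.
$$
\end{lemma}

\begin{proof}
The points $x-\zeta\nu$ and $y-\zeta\nu$ belong to $M$ whenever
$\Re\zeta\geq0$. Hence, for each $k$ and all sufficiently large $j$,
$$
u_j(\zeta)=-v_j\big(m_j(x-\zeta\nu,y-\zeta\nu)\big)
$$
is positive and superharmonic (or identically $+\infty$) near the closed
half-disc $H_k=\{|\zeta|\leq k,\ \Re\zeta\geq0\}$.

Suppose that $u_j(s)\leq s'<s$ for infinitely many $j$. Among these we
choose $j_k\geq J_k$ so that $u_{j_k}$ is defined near $H_k$. The
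midpoint map of $\varphi_{j_k}\circ\delta_k$ on
$\delta_k^{-1}(G_{j_k})$ is
$\delta_k^{-1}\circ m_{j_k}(\delta_k\,\cdot\,,\delta_k\,\cdot\,)$. For
$|\theta|<\pi/2$ both $\delta_k^{-1}(x-ke^{i\theta}\nu)$ and
$\delta_k^{-1}(y-ke^{i\theta}\nu)$ tend to $-e^{i\theta}\nu\in M_0$. So
Cor.~\ref{cor:mid} and Lemma \ref{lem:far} give
\begin{equation}\label{eq:cos}
k^{-1}u_{j_k}(ke^{i\theta})\to-\rho_0(-e^{i\theta}\nu)=\cos\theta,
\qquad k\to\infty.
\end{equation}

By odd reflection, the harmonic measure of $H_1$ at $\sigma\in(0,1)$ has
on the semicircle the density $\sigma\kappa(\sigma,\theta)$, where
$$
\kappa(\sigma,\theta)=\frac2\pi\cdot
\frac{(1-\sigma^2)\cos\theta}{|e^{i\theta}-\sigma|^2|e^{i\theta}+\sigma|^2}.
$$
As $u_{j_k}$ is positive on the diameter of $H_k$, we have for $k>s$
$$
u_{j_k}(s)\geq s\int_{-\pi/2}^{\pi/2}
k^{-1}u_{j_k}(ke^{i\theta})\,\kappa(s/k,\theta)\,d\theta.
$$
Fatou's lemma and (\ref{eq:cos}) now yield
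$s'\geq\frac{2s}\pi\int_{-\pi/2}^{\pi/2}\cos^2\theta\,d\theta=s$, which
is absurd.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:model}]
By Th.~\ref{th:normal} we may assume, after normalizing and passing to a
subsequence, that $\varphi_j$ converges on $M$ to an injective map
$\Phi$. We first show that for every $s>0$ and every convex open set
$E\subset\Phi(M)$
\begin{equation}\label{eq:level}
E\cap\Phi(\{\rho<-s\})\quad\text{is convex.}
\end{equation}
Any two points of this set can be written as $\Phi(x-s'\nu)$ and
$\Phi(y-s'\nu)$ with $x,y\in M$ and $s'>s$. Their midpoint lies in $E$,
so it equals $\Phi(x')$ for some $x'\in M$. By (R) we have
$m_j(x-s'\nu,y-s'\nu)\to x'$, and Lemma \ref{lem:julia} gives
$\rho(x')\leq-s'<-s$. An open set which is closed under taking midpoints
is convex, so (\ref{eq:level}) holds.

Next we look at $\Phi$ far from the boundary. Fix a ball $B_0\Subset M_0$
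centred at $-\nu$. For large $k$ we have
$\delta_k(\overline{B_0})\subset M$, and we let $\Psi_k$ be the
normalization of $\Phi\circ\delta_k$ at $-\nu$. Choose $j_k\geq J_k$ so
large that the normalization of $\varphi_{j_k}\circ\delta_k$ at $-\nu$
differs from $\Psi_k$ by less than $1/k$ on $\overline{B_0}$. By Lemma
\ref{lem:far} and Th.~\ref{th:normal}, a subsequence of $(\Psi_k)$
converges uniformly on $\overline{B_0}$ to an injective map. We keep only
this subsequence. By (R) there is a ball $E_0$ centred at $0$ with
$E_0\subset\Psi_k(B_0)$ for all large $k$. Define
$$
F_k(x)=\delta_k\Psi_k(\delta_k^{-1}x-\nu),\qquad
G_k'=\{x\in M\,;\,\Psi_k(\delta_k^{-1}x-\nu)\in E_0\}.
$$
The map $F_k$ is $x\mapsto\Phi(x-k\nu)$ followed by an invertible affine
map, so it is defined and injective on $\{\rho<k\}$. We have $x\in M$
exactly when $\rho(x-k\nu)<-k$. Hence (\ref{eq:level}) with $s=k$ shows
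that $F_k(G_k')$ is convex. Moreover $G_k'\to M$, because
$\delta_k^{-1}\to0$.

The Taylor series of $\Psi_k$ at $-\nu$ gives for the components of $F_k$
$$
F_{k,i}(x)=x_i+\sum_{|\alpha|\geq2}
c_{k,i,\alpha}\,k^{\mu_i-\langle\alpha,\mu\rangle}x^\alpha,
\qquad i=1,\dots,n+1,
$$
where $|c_{k,i,\alpha}|\leq C^{|\alpha|}$ with $C$ independent of $k$.
The expansion is valid on any given compact set once $k$ is large. By
dominated convergence, the sum of the terms with
$\langle\alpha,\mu\rangle>\mu_i$ tends to $0$ locally uniformly on
$\C^{n+1}$. The other terms are finite in number, and they involve only
variables of weight less than $\mu_i$. Thus
$$
F_k(z,w)=(z,w)+N_k(z)+o(1),
$$
where the $N_k$ are polynomial maps of bounded degree without constant or
linear terms.

Take a point $c=(0,w_0)\in M$. Then $F_k(c)\to c$ and $F_k'(c)\to I$, so
Th.~\ref{th:normal}, applied to $F_k$ on $G_k'$, shows that a subsequence
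of $(F_k)$ converges locally uniformly on $M$. Along it the coefficients
of $N_k$ converge. Therefore $F_k\to F$ locally uniformly on all of
$\C^{n+1}$, where
$$
F(z,w)=(z,w)+N(z)=(Z(z),w+h(z)).
$$
The $i$th component of $N$ has weighted degree at most $\mu_i$ and
depends only on variables of weight less than $\mu_i$. Hence $Z$ and $F$
are triangular automorphisms, and $Z$ is the identity if $n=1$.

Finally let $x,y\in M$. For large $k$ the point
$F_k^{-1}\big(\frac12(F_k(x)+F_k(y))\big)$ belongs to $G_k'\subset M$,
and by (R) it tends to $F^{-1}\big(\frac12(F(x)+F(y))\big)$. It follows
that the closed set
$$
F(\overline M)=\{(z,w)\,;\,\Re w+(P-\Re h)(Z^{-1}(z))\leq0\}
$$
contains the midpoint of any two of its points. So it is convex, and (C)
is proved.
\end{proof}

\begin{corollary}\label{cor:global}
\begin{description}
\item[{\rm(1)}] If $P$ is admissible and plurisubharmonic, then $M_P$ is
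biholomorphic to a convex domain if and only if {\rm(C)} holds.
\item[{\rm(2)}] If $P$ is any subharmonic polynomial on $\C$, then $M_P$
is biholomorphic to a convex domain if and only if $P$ is the sum of a
convex and a harmonic polynomial.
\end{description}
\end{corollary}

\begin{proof}
The conditions are clearly sufficient. For the necessity in (1) take
$G_j=M_P$ and $v_j=\rho$. In (2) we may assume that $P$ is not harmonic.
After a map $(z,w)\mapsto(z,w+g(z))$ it contains no monomials $z^k$ or
$\bar z^k$. If $m$ is now its degree, then its part of degree $m$ is
subharmonic and not harmonic. So $P$ is admissible with $\mu_1=1/m$, and
Th.~\ref{th:model} applies as in (1).
\end{proof}

\section{Boundary points of finite type}

Let $D\subset\C^{n+1}$ be a pseudoconvex domain whose boundary is of
class $C^2$ near $p\in\partial D$, and let $r$ be a $C^2$ defining
function near $p$. We call $M_P$ a {\it scaling limit} of $D$ at $p$ if
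there are holomorphic automorphisms $T_j$ of $\C^{n+1}$ and numbers
$t_j>0$ such that
$$
T_j\to p\qquad\text{and}\qquad t_j^{-1}\,r\circ T_j\to\rho=\Re w+P
$$
locally uniformly on $\C^{n+1}$. Such limits are produced by the scaling
method of Pinchuk (see \cite{BP}). For example, the weighted homogeneous
model at an $h$-extendible point \cite{Y} is a scaling limit. It has
finite type, hence strictly pseudoconvex boundary points, so its
polynomial is admissible.

\begin{theorem}\label{th:local}
If $D$ is internally convexifiable at $p$ and $M_P$ is a scaling limit of
$D$ at $p$ with $P$ admissible, then the conclusion of
Th.~\ref{th:model} holds for $P$.
\end{theorem}

The function $r$ need not be plurisubharmonic. We replace it by the local
exhaustion functions of Diederich and Forn\ae ss, whose short
construction we recall. Let $d$ denote the distance to $\partial D$.

\begin{lemma}[see \cite{DF}]\label{lem:DF}
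For every $\eta\in(0,1)$ there is $K>0$ such that
$-\big(d(x)e^{-K|x-p|^2}\big)^\eta$ is plurisubharmonic on
$\{x\in D\,;\,|x-p|<1/K\}$.
\end{lemma}

\begin{proof}
Near $p$ the function $d$ is of class $C^2$ up to the boundary, and
$-\log d$ is plurisubharmonic by Oka's lemma. So the Levi form
$\Lev_{-d}(X)$ is non-negative when $\partial d(X)=0$. Splitting an
arbitrary vector $X$ into its complex tangential and normal parts, we get
$\Lev_{-d}(X)\geq-C|X|\,|\partial d(X)|$. Put $f=-\log d+K|x-p|^2$ and
$\tau=|\partial d(X)|/d$. For large $K$ and $|x-p|<1/K$ we have
$$
\Lev_f(X)\geq\tau^2-C\tau|X|+K|X|^2
\geq\eta(\tau+|X|)^2\geq\eta|\partial f(X)|^2.
$$
This says that $-e^{-\eta f}$ is plurisubharmonic.
\end{proof}

\begin{proof}[Proof of Th.~\ref{th:local}]
Let $G$ be a bounded domain with $D\cap V\subset G\subset D$, and let
$\varphi$ map $G$ biholomorphically onto a convex domain. Then
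$G_j=T_j^{-1}(G)\to M=M_P$. By Th.~\ref{th:normal} we may assume that the
normalizations $\Phi_j$ of $\varphi\circ T_j$ at some point of $M$
converge to an injective map $\Phi$. We shall cut the $G_j$ down to
domains on which Lemma \ref{lem:DF} can be used.

Exhaust $M$ by non-empty domains $W_0\Subset W_1\Subset\cdots$ and let
$E_k$ be the convex hull of $\Phi(W_k)$. These sets are open and
$E_k\Subset E_{k+1}$. Fix $k\geq1$. By (R) and convexity,
$E_{k+1}\subset\Phi_j(G_j)$ for large $j$. The maps
$$
T_j\circ\Phi_j^{-1}:E_{k+1}\to G
$$
are uniformly bounded, and they tend to the constant $p$ on the open set
$\Phi(W_k)$. By Vitali's theorem they tend to $p$ uniformly on $E_k$.

Let $K$ correspond to $\eta=k/(k+1)$ in Lemma \ref{lem:DF}, and let
$\lambda>0$ be the limit of $-r/d$ at $p$ from within $D$. For large $j$
the domain $\Phi_j^{-1}(E_k)$ contains $\overline{W_{k-1}}$, and
$$
v_{k,j}(x)=-\Big(\lambda t_j^{-1}d(T_jx)\,e^{-K|T_jx-p|^2}\Big)^{k/(k+1)}
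$$
is negative and plurisubharmonic on it. As $j\to\infty$, this function
tends to $-(-\rho)^{k/(k+1)}$ uniformly on $W_{k-1}$. Choose $j_k\geq k$
so large that these properties hold and the error on $W_{k-1}$ is less
than $1/k$. Then the domains $\Phi_{j_k}^{-1}(E_k)\subset G_{j_k}$ and
the functions $v_{k,j_k}$ satisfy the hypotheses of Th.~\ref{th:model}.
\end{proof}

\begin{corollary}\label{cor:C2}
Let $D\subset\C^2$ be pseudoconvex, with smooth boundary of finite type
$m$ at $p$, and let $P$ be as in {\rm(\ref{eq:normal})}. If $D$ is
internally convexifiable at $p$, then $P-\Re(cz^m)$ is convex for some
$c\in\C$.
\end{corollary}

\begin{proof}
The polynomial $P$ is admissible with $\mu_1=1/m$. By (\ref{eq:normal}),
$M_P$ is a scaling limit, with $t_j\to0$ and $T_j=\delta_{t_j}$. Hence
$P-\Re h$ is convex for a polynomial $h$ of degree at most $m$. If $c$ is
the coefficient of $z^m$ in $h$, then $P-\Re(cz^m)$ is the limit of the
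convex functions $t^{-m}(P-\Re h)(tz)$ as $t\to\infty$.
\end{proof}

For the homogeneous models themselves the criterion is exact.

\begin{corollary}\label{cor:equiv}
Let $P$ be admissible and plurisubharmonic with $P=P_0$. The following
are equivalent.
\begin{description}
\item[{\rm(1)}] $M_P$ is convexifiable at $0$.
\item[{\rm(2)}] $M_P$ is internally convexifiable at $0$.
\item[{\rm(3)}] $P$ satisfies {\rm(C)}.
\item[{\rm(4)}] $M_P$ is biholomorphic to a convex domain.
\end{description}
\end{corollary}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2). Since $M_P$ is its own
scaling limit at $0$, Th.~\ref{th:local} shows that (2) implies (3). The
equivalence of (3) and (4) is Cor.~\ref{cor:global}.
\end{proof}

We can now answer the question from \cite{BFGK}. The polynomials below
belong to the family considered in \cite{K}.

\begin{example}\label{ex:KN}
Let $m\geq6$ be even, $l=m-2$, and
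$$
P_{m,a}(z)=|z|^m+a|z|^2\Re z^l,\qquad 0\leq a\leq\frac{m^2}{m^2-l^2}.
$$
This is the range of $a\geq0$ in which $P_{m,a}$ is subharmonic. The
polynomial is invariant under the rotations of order $l$, and the average
of $z^m$ over these rotations is $0$ because $l$ does not divide $m$. So
if $P_{m,a}-\Re(cz^m)$ is convex, then $P_{m,a}$ is convex. The second
derivative of $P_{m,a}(1+iy)$ at $y=0$ equals $m(1+a)-al^2$. By
Cor.~\ref{cor:C2}, a pseudoconvex domain with $P=P_{m,a}$ in
(\ref{eq:normal}) is therefore not internally convexifiable at $0$ if
$$
a>\frac m{l^2-m}.
$$
The right-hand side is less than $1$, so such domains exist for every
even $m\geq6$. The values $m=8$ and $a=15/7$ give the Kohn--Nirenberg
domain (\ref{eq:KN}).
\end{example}

\begin{example}
For $0\leq a<1$ the domain
$$
D_a=\{(z,w)\,;\,\Re w+|w|^2+|z|^6+a|z|^2\Re z^4<0\}
$$
is bounded and pseudoconvex, with smooth real algebraic boundary, and
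$\Re w<0$ on $\overline{D_a}\setminus\{0\}$. With $\theta=\arg z$, the
determinant of the real Hessian of $P_{6,a}$ is
$$
100|z|^8\Big(\big(a\cos4\theta-\tfrac35\big)^2
+4\big(\tfrac9{25}-a^2\big)\Big),
$$
and the second radial derivative is positive for $z\neq0$. Hence $D_a$ is
convex for $a\leq3/5$. For $a>3/5$, Example \ref{ex:KN} shows that there
is no neighbourhood $U$ of $0$ for which $D_a\cap U$ is biholomorphic to
a convex domain.
\end{example}

Th.~\ref{th:local} gives more than Cor.~\ref{cor:C2} applied at every
boundary point.

\begin{example}
Put $P=P_{6,4/5}$ and
$$
r(z,w)=\Re w+|w|^2+|z|^8+|w|^2P(z)+|z|^2|w|^8.
$$
We have $P\geq0$, $P_{z\bar z}\geq5|z|^4$ and $P_z=O(|z|^5)$, so
$|w|^2(\frac12+P(z))$ is plurisubharmonic for small $z$. The function
$\frac12|w|^2+|z^4|^2+|zw^4|^2$ is strictly plurisubharmonic outside the
origin. Let $D$ be the part of $\{r<0\}$ in a small ball centred at $0$.
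Then $D$ is pseudoconvex, it is strictly pseudoconvex at all boundary
points near $0$ other than $0$, and its polynomial at $0$ is the convex
function $|z|^8$.

Nevertheless $D$ is not internally convexifiable at $0$. Choose
$w_j\neq0$ with $\Re w_j+|w_j|^2=0$ and $s_j=|w_j|\to0$, and set
$$
t_j=s_j^{19/2},\qquad T_j(z,w)=(s_j^{5/4}z,\,w_j+t_jw).
$$
On compact sets $t_j^{-1}r\circ T_j=\Re w+P(z)+O(s_j^{1/2})$, so $M_P$ is
a scaling limit of $D$ at $0$. If $D$ were internally convexifiable at
$0$, then $P-\Re(cz^6)$ would be convex for some $c$, as in the proof of
Cor.~\ref{cor:C2}. This was excluded in Example \ref{ex:KN}.
\end{example}

\begin{question}
Let $p$ be a smooth boundary point of finite type of a pseudoconvex
domain $D\subset\C^2$, and assume that {\rm(C)} holds for every scaling
limit $M_P$ of $D$ at $p$ with $P$ admissible. Must $D$ be internally
convexifiable at $p$?
\end{question}

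\end{document}
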